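\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{frontmatter}

\title{On the $\lambda$-design conjecture for nearly equal replication numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\lambda$-design consists of $v$ subsets of a $v$-set, not all of the same size, any two of which meet in $\lambda$ points.
Ryser and Woodall conjectured that all such designs come from symmetric designs by block complementation.
Each point of a $\lambda$-design lies in either $r_1$ or $r_2$ blocks, where $r_1>r_2$.
We prove the conjecture whenever $r_1-r_2\le \frac34 (v-1)^{3/4}$, while the classical counting argument reaches differences of order $v^{1/2}$.
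We also prove it, for all $v$ and $\lambda$, when $(r_1-1)/(r_2-1)=c/c'$ with coprime integers satisfying $c+c'\ge 3(c-c')^2$.
The general case remains open.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\lambda\ge 1$ and let $B_1,\dots,B_v$ be subsets of $\{1,\dots,v\}$, called \textit{blocks}, such that
$$
|B_j|>\lambda \qquad\mbox{and}\qquad |B_j\cap B_l|=\lambda \qquad \mbox{for all } j\ne l.
$$
They form a \textit{symmetric design} if they all have the same size, and a \textit{$\lambda$-design} otherwise.
One way to obtain a $\lambda$-design is to keep one block $B$ of a symmetric design and to replace every other block $B'$ by the symmetric difference $B\triangle B'$.
The $\lambda$-designs so obtained are said to be of \textit{type~1}.
The \textit{$\lambda$-design conjecture} of Ryser \cite{R} and Woodall \cite{W} asserts that there are no others.

Both authors proved that the number of blocks through a point of a $\lambda$-design takes exactly two values $r_1>r_2>1$, the \textit{replication numbers}, and that $r_1+r_2=v+1$.
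We write
$$
g:=\gcd(r_1-1,r_2-1).
$$
Most known cases of the conjecture rest on an arithmetic hypothesis.
It holds for $\lambda=1$ \cite{BE}, for prime $\lambda$ \cite{SS}, and for $\lambda$ twice a prime \cite{S2}.
It also holds when $v-1$ is a prime, twice a prime or three times a prime \cite{IS}, and when $v-1$ is a power of two \cite{PS1}.
Further cases are described in \cite[Chapter 14]{ISbook}.
In this article, we show that a $\lambda$-design which is not of type 1 must satisfy
$$
r_1-r_2>\frac34\,(v-1)^{3/4}.
$$
This settles the conjecture in a range free of arithmetic conditions on $v$, $\lambda$ and $g$, but it does not settle it in full.
As far as we know, the earlier information in this direction consists of the bound $(r_1-1)/(r_2-1)\ge\lambda/(\lambda-1)$ for $\lambda>1$ (see e.g.\ \cite{PS2}) and of Theorem~\ref{Classical} below, which yields the exponent $1/2$ (see Remark~\ref{RemHalf}).

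The proof views a $\lambda$-design as a weighted tight frame of two-valued vectors.
Put
$$
r:=r_2,\qquad p:=\frac{r-1}{v-1},\qquad \delta:=1-2p=\frac{r_1-r_2}{v-1},\qquad \sigma:=p(1-p),
$$
so that $0<\delta<1$. In lowest terms, $p=a/b$ with $b=(v-1)/g$, and
$$
\delta=\frac db,\qquad\mbox{where } d:=b-2a=\frac{r_1-r_2}{g}.
$$
Set $B_0:=\emptyset$, $n_0:=\lambda$, and $n_j:=|B_j|-\lambda$ for $j\ge1$.
Let $E$ be the set of points lying in $r_1$ blocks.
For $0\le j\le v$, let $z_j\in\{0,1\}^v$ be the indicator vector of $B_j\triangle E$, and define
$$
e_j:=z_j-p\one,\qquad s_j:=\langle e_j,\one\rangle,
$$
where $\one$ is the all-ones vector. The all-ones matrix is denoted by ${\rm J}$.
Unless stated otherwise, sums over $j$ run from $0$ to $v$.

\begin{thm}\label{Frame}
For any $\lambda$-design, one has $\langle e_j,e_l\rangle=-\sigma$ for $j\ne l$, as well as
$$
n_j=\|e_j\|^2+\sigma=\delta s_j+\sigma(v+1)
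$$
and
\begin{equation}\label{Tight}
\sum_j\frac{e_je_j^\top}{n_j}={\rm I},\qquad
\sum_j\frac{e_j}{n_j}=0,\qquad
\sum_j\frac{1}{n_j}=\frac1\sigma,\qquad
\sum_j z_j=r\one .
\end{equation}
\end{thm}

\noindent
The following consequences of \eqref{Tight} and of $e_j(i)\in\{-p,1-p\}$ will be used often:
\begin{equation}\label{Moments}
\sum_j\frac{s_je_j}{n_j}=\one,\qquad
\sum_j\frac{s_j}{n_j}=0,\qquad
\sum_j\frac{s_j^2}{n_j}=v,\qquad
e_j(i)^2=\delta e_j(i)+\sigma .
\end{equation}
For distinct points $i$ and $i'$, let $m_{ii'}$ be the number of indices $j$ such that $z_j(i)=z_j(i')=1$.

\begin{thm}\label{Classical}
The matrix $W:=\sum_j s_je_je_j^\top/n_j$ satisfies
\begin{equation}\label{Wfacts}
W_{ii}=\delta,\qquad W_{ii'}=\frac{m_{ii'}-pr}{\delta}-p\quad(i\ne i'),\qquad We_j=s_je_j-\sigma\one .
\end{equation}
For every point $i$, one has
\begin{equation}\label{Quadratic}
\sum_{i'\ne i}(m_{ii'}-pr)(m_{ii'}-pr-\delta)=0 .
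\end{equation}
If no integer lies strictly between $pr$ and $pr+\delta$, then the design is of type 1.
\end{thm}

\noindent
Apart from the notation, these two theorems are classical.
The first goes back to \cite{R,W}, and the use of \eqref{Quadratic} to recognize type 1 belongs to the line of work in \cite{W,S1,IS}.
Both are proved in the appendix, in the form needed here.

Below, we attach a sparse integer matrix to any counterexample to the conjecture.
Counting its signed triangles gives a lower bound on $r_1-r_2$ that increases with $g$ (Theorem~\ref{First}).
Examining its row sums gives a lower bound that is strongest for small $g$ (Theorem~\ref{Second}).
The announced estimate follows by eliminating $g$.

\section{The First Lower Bound}

Throughout this section and the next, we fix a $\lambda$-design that is \emph{not} of type~1.
By Theorem~\ref{Classical}, there is an integer $m^*$ with $pr<m^*<pr+\delta$.
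Since $\delta<1$, it is the only integer in $[pr,pr+\delta]$.

\begin{defin}
The deviation matrix of the design is the symmetric integer matrix $S$ with zero diagonal and with $S_{ii'}:=m_{ii'}-m^*$ for $i\ne i'$.
\end{defin}

We denote by $R:=S\one$ its vector of row sums and by $\bar R$ the mean of these row sums.
We also set
$$
x:=\frac{m^*-pr}{\delta}\in(0,1),\qquad \tau:=2x-1,\qquad w:=x-p=\frac{\tau+\delta}{2},
$$
and
$$
D:=\delta^2x(1-x)(v-1),\qquad L:=\frac{D}{1-\delta|\tau|}.
$$
Note that $dx=bm^*-ar$ is an integer. Hence $d\ge2$ and $d\tau\in\mathbb{Z}$.

\begin{lemma}\label{Basic}
The deviation matrix has the following properties.
\begin{enumerate}[(i)]
\item Each row contains a nonzero entry and an off-diagonal zero, and
$$
\sum_{i'}S_{ii'}^2+\delta\tau R_i=D,\qquad 1\le\sum_{i'}|S_{ii'}|\le L<\frac{\delta^2(v-1)}{2}.
$$
\item With $\xi_j:=\delta(s_j-\delta+w)$ and $\gamma_j:=\delta(ws_j+\sigma)$, one has $Se_j=\xi_je_j-\gamma_j\one$. Equivalently,
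\begin{equation}\label{Local}
(Se_j)(i)=\delta\,\big(z_j(i)-x\big)\big(s_j-e_j(i)\big).
\end{equation}
\item The number $\mu:=\frac1v\sum_j s_j^3/n_j$ is a convex combination of the $s_j$, and
\begin{equation}\label{Mean}
\delta\mu=\bar R+\delta w(v-1)+\delta^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\noindent
{\sc Proof.}
A term of \eqref{Quadratic} is negative when $S_{ii'}=0$ and positive otherwise, so both cases occur in each row.
This term equals
$$
(S_{ii'}+\delta x)(S_{ii'}+\delta x-\delta)=S_{ii'}^2+\delta\tau S_{ii'}-\delta^2x(1-x),
$$
which gives the equality in (i).
Because the entries are integers, $S_{ii'}^2+\delta\tau S_{ii'}\ge(1-\delta|\tau|)|S_{ii'}|$, whence the bound by $L$.
The last inequality of (i) follows from $4x(1-x)=1-\tau^2$ and $(1-\tau^2)/(1-\delta|\tau|)\le1+|\tau|<2$.

The first two parts of \eqref{Wfacts} can be written as
\begin{equation}\label{WS}
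\delta W=S+\delta w\,{\rm J}+\delta(\delta-w)\,{\rm I}.
\end{equation}
Applying this to $e_j$ and using the third part of \eqref{Wfacts} gives $Se_j=\xi_je_j-\gamma_j\one$.
To obtain \eqref{Local}, observe that $z_j(i)-x=e_j(i)-w$ and use the last identity of \eqref{Moments}.

Finally, the weights $s_j^2/(vn_j)$ sum to one by \eqref{Moments}.
Since $\one^\top W\one=v\mu$, summing all entries of \eqref{WS} gives \eqref{Mean}.
\qed

\begin{rem}\label{RemHalf}
{\rm
Part (i) uses nothing but \eqref{Quadratic}.
It already gives $\delta^2(v-1)>2$, that is, $r_1-r_2>\sqrt{2(v-1)}$.
}
\end{rem}

We next show that $m^*$ cannot be the midpoint of its interval unless $\delta$ is large.

\begin{lemma}\label{Midpoint}
If $\tau=0$, then $\delta^2\ge 8/15$.
\end{lemma}

\noindent
{\sc Proof.}
We estimate $\tr S^3$ from both sides.
Here $x=1/2$, $w=\delta/2$, and $L=D=\delta^2(v-1)/4\ge1$.
Every row of $S$ has squared Euclidean norm $D$, and its $\ell_1$-norm is at most $D$.
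In particular,
$$
y:=1+\bar R/D\in[0,2].
$$

Put $u_j:=Se_j$. Lemma~\ref{Basic}(ii) gives $Su_j=\xi_ju_j-\gamma_jR$, so \eqref{Tight} yields
$$
\tr S^3=\sum_j\frac{\langle u_j,Su_j\rangle}{n_j}
=\sum_j\frac{\xi_j\|u_j\|^2}{n_j}-\Big\langle S\sum_j\frac{\gamma_je_j}{n_j},R\Big\rangle .
$$
By \eqref{Tight} and \eqref{Moments}, we have $\sum_j\gamma_je_j/n_j=(\delta^2/2)\one$.
The last inner product therefore equals $(\delta^2/2)\|R\|^2$.
By \eqref{Local}, we have $|u_j(i)|=(\delta/2)|s_j-e_j(i)|$, and thus
$$
\|u_j\|^2=\frac{\delta^2}{4}\big((v-2)s_j^2+\|e_j\|^2\big).
$$
Moreover, since $\xi_j=\delta(s_j-\delta/2)$,
$$
\sum_j\frac{\xi_js_j^2}{n_j}=v\Big(\delta\mu-\frac{\delta^2}{2}\Big),
\qquad
\sum_j\frac{\xi_j\|e_j\|^2}{n_j}=\delta\Big(\tr W-\frac{\delta v}{2}\Big)=\frac{\delta^2v}{2}.
$$
Now \eqref{Mean} reads $\delta\mu=(1+y)D+\delta^2$. Altogether,
$$
\tr S^3=\frac{\delta^2v}{4}\Big((v-2)(1+y)D+\frac{\delta^2(v-1)}{2}\Big)-\frac{\delta^2}{2}\|R\|^2 .
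$$
We have $\delta^2(v-2)/4=D-\delta^2/4\ge(1-\delta^2/4)D$ and $\|R\|^2\le vD^2$. It follows that
\begin{equation}\label{Lower}
\frac{\tr S^3}{vD^2}\ge(1+y)\Big(1-\frac{\delta^2}{4}\Big)-\frac{\delta^2}{2}\ge1+y-\frac54\delta^2 .
\end{equation}

For the other direction, the eigenvalues of $S$ lie in $[-D,D]$, so that
$$
\tr S^3\le D\tr S^2=vD^2 .
$$
In addition, a positive product $S_{hi}S_{ik}S_{kh}$ has at least one positive factor.
Write $S^+$ for the entrywise positive part of $S$.
By cyclic symmetry and the Cauchy--Schwarz inequality,
$$
\tr S^3\le3\sum_{h,i}S^+_{hi}\sum_k|S_{ik}||S_{kh}|\le3D\sum_{h,i}S^+_{hi}\le3D\,\frac{v(D+\bar R)}{2}=\frac32\,y\,vD^2 .
$$
Averaging these two upper bounds with weights $1/3$ and $2/3$ gives $\tr S^3/(vD^2)\le1/3+y$.
A comparison with \eqref{Lower} shows that $5\delta^2/4\ge2/3$.
\qed
\vskip .1in

The first lower bound comes from the fact that a small $\delta$ pushes $m^*$ towards this forbidden midpoint.

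\begin{thm}\label{First}
A $\lambda$-design that is not of type 1 satisfies
$$
3(r_1-r_2)^2>g(v-1).
$$
\end{thm}

\noindent
{\sc Proof.}
The claim is equivalent to $3d^2>b$. Suppose on the contrary that $b\ge3d^2$.
Then $\delta\le1/(3d)\le1/6$.

No vector $z_j$ is constant.
Otherwise $e_j$ would be a nonzero multiple of $\one$, and \eqref{Local} would give
$$
|R_i|=\delta|z_j(i)-x|(v-1)\ge\delta x(1-x)(v-1)=D/\delta>L,
$$
contrary to Lemma~\ref{Basic}(i).
Thus, for each $j$, we can choose $i$ with $|z_j(i)-x|\ge1/2$.
The entries of $e_j$ have modulus at most $1-p=(1+\delta)/2$, so \eqref{Local} implies that $\delta|s_j-e_j(i)|\le(1+\delta)L$.
As $L\ge1$, we obtain
$$
\delta|s_j|\le(1+2\delta)L\qquad\mbox{for all }j .
$$
The same bound holds for $\delta|\mu|$.
From \eqref{Mean} and $|\bar R|\le L$, we deduce that
$$
\delta|w|(v-1)\le(2+2\delta+\delta^2)L\le\frac{2+2\delta+\delta^2}{4(1-\delta)}\,\delta^2(v-1)\le\frac{17}{24}\,\delta^2(v-1).
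$$
Consequently, $|\tau|=|2w-\delta|<3\delta\le1/d$.
Since $d\tau$ is an integer, $\tau=0$.
This contradicts Lemma~\ref{Midpoint}, because $\delta\le1/6$.
\qed

\section{Reduction to Two Block Sizes}

Theorem~\ref{First} says little when $g$ is small.
In that case $b$ is large, and a congruence modulo $b$ tends to make all row sums of $S$ equal.
We first study this regular situation.
We shall see that the $n_j$ then take only two values, so that the design has two block sizes, one of which is $2\lambda$.
Such designs are the subject of the preprint \cite{PS3}, on which the argument below does not depend.

\begin{prop}\label{Regular}
If all row sums of $S$ are equal, then $2L\ge\sqrt v$.
\end{prop}

\noindent
{\sc Proof.}
By assumption, $S\one=\bar R\one$.
Hence $W\one=\mu\one$ by \eqref{WS} and \eqref{Mean}.
Taking the inner product of $We_j=s_je_j-\sigma\one$ with $\one$ gives
$$
s_j^2-\mu s_j-\sigma v=0 .
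$$
This quadratic has two roots $s^{(1)}$ and $s^{(2)}$, with product $-\sigma v$.
Both occur among the $s_j$, since $\sum_js_j/n_j=0$.
For $c\in\{1,2\}$, let $\mathcal{J}_c$ be the set of indices $j$ with $s_j=s^{(c)}$ and let $N_c:=|\mathcal{J}_c|$, so that $N_1+N_2=v+1$.
Denote by $n^{(c)}$ and $\xi^{(c)}$ the common values of $n_j$ and $\xi_j$ on $\mathcal{J}_c$.
Note that $\xi^{(1)}\ne\xi^{(2)}$.

Let $f_j$ be the orthogonal projection of $e_j$, or equivalently of $z_j$, onto $\one^\perp$.
Lemma~\ref{Basic}(ii) gives $Sf_j=\xi_jf_j$, and \eqref{Tight} gives
\begin{equation}\label{Projected}
\sum_j\frac{f_jf_j^\top}{n_j}={\rm I}-\frac1v{\rm J},\qquad\sum_jf_j=0 .
\end{equation}
So the only possible eigenvalues of $S$ on $\one^\perp$ are $\xi^{(1)}$ and $\xi^{(2)}$.
Both occur, because $S$ is not a linear combination of ${\rm I}$ and ${\rm J}$ by Lemma~\ref{Basic}(i).
As rational eigenvalues of $S$, they are integers of modulus at most $L$.
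The matrix
$$
(S-\xi^{(1)}{\rm I})(S-\xi^{(2)}{\rm I})=\frac{(\bar R-\xi^{(1)})(\bar R-\xi^{(2)})}{v}\,{\rm J}
$$
therefore has integer entries.
If it is nonzero, then $v\le(2L)^2$, as desired.

It remains to show that this matrix cannot vanish.
Suppose, after relabeling the two classes, that $\bar R=\xi^{(1)}$.
For $j\in\mathcal{J}_1$, we then have $Se_j=\xi^{(1)}e_j$.
Thus $\gamma_j=0$, that is, $ws^{(1)}=-\sigma$.
Since $s^{(1)}s^{(2)}=-\sigma v$, it follows that $s^{(2)}=wv$. In other words,
\begin{equation}\label{Weight}
\langle z_j,\one\rangle=(p+w)v=xv\qquad\mbox{for all }j\in\mathcal{J}_2 .
\end{equation}

The vectors $f_j$ from different classes lie in different eigenspaces of $S$, so both identities in \eqref{Projected} split along the classes.
First, $\sum_{j\in\mathcal{J}_c}f_j=0$. Hence
$$
\sum_{j\in\mathcal{J}_c}z_j=t_c\one
$$
for integers $t_1,t_2$ with $t_1+t_2=r$, and $t_2=N_2x$ by \eqref{Weight}.
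Second, $\Pi_c:=\sum_{j\in\mathcal{J}_c}f_jf_j^\top/n^{(c)}$ is the orthogonal projection onto the $\xi^{(c)}$-eigenspace of $S$ within $\one^\perp$.
Its rank is at most $N_c-1$. The two ranks add up to $v-1$, so this rank is exactly $N_c-1$.
Now consider the integer matrices
$$
M_c:=\sum_{j\in\mathcal{J}_c}z_jz_j^\top=n^{(c)}\Pi_c+\frac{t_c^2}{N_c}\,{\rm J}.
$$
By Lemma~\ref{Basic}(i), we can choose $i\ne i'$ with $S_{ii'}=0$.
The assumption $\bar R=\xi^{(1)}$ implies that $\Pi_2=(S-\xi^{(1)}{\rm I})/(\xi^{(2)}-\xi^{(1)})$.
Therefore $(\Pi_2)_{ii'}=0$ and $(\Pi_1)_{ii'}=-1/v$, which gives
$$
(M_2)_{ii'}=N_2x^2,\qquad (M_1)_{ii'}=\frac{t_1^2}{N_1}-\frac{n^{(1)}}{v}.
$$
Computing the trace of $M_1$ yields $vt_1=n^{(1)}(N_1-1)+vt_1^2/N_1$.
Eliminating $n^{(1)}$, we find that
\begin{equation}\label{Pair}
(N_1-1)(M_1)_{ii'}=t_1(t_1-1).
\end{equation}

Let $\ell$ be a prime dividing the denominator of the rational number $x\in(0,1)$.
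Since $xv$ and $N_2x^2$ are integers, $\ell$ divides $v$, $N_2$, and $t_2=N_2x$.
It thus divides $N_1-1=v-N_2$.
From \eqref{Pair} and $r=t_1+t_2$, we conclude that
$$
r(r-1)\equiv0\pmod\ell .
$$
On the other hand, the definition of $x$ shows that
$$
(v+1-2r)x=(v-1)m^*-r(r-1)
$$
is an integer. So $\ell$ divides $v+1-2r$, and hence $2r-1$.
The two conclusions are incompatible, because $(2r-1)^2=4r(r-1)+1$.
\qed
\vskip .1in

The congruence mentioned above now leads to the second lower bound.

\begin{thm}\label{Second}
A $\lambda$-design that is not of type 1 satisfies
$$
(r_1-r_2)^2>(v-1)\min\Big\{\frac{v-1}{g},\sqrt v\Big\}.
$$
\end{thm}

\noindent
{\sc Proof.}
Put $h_j:=\langle z_j,\one\rangle$.
For $j\ne l$, Theorem~\ref{Frame} and the identity $\sigma+p^2v=pr$ give
$$
\langle z_j,z_l\rangle=-\sigma+p(h_j+h_l)-p^2v=p\,(h_j+h_l-r).
$$
The left-hand side is an integer, so $b$ divides $h_j+h_l-r$.
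There are at least three indices, so all the $h_j$ are congruent modulo $b$.
Next,
$$
R_i=\sum_{j\,:\,z_j(i)=1}(h_j-1)-(v-1)m^*,
$$
and this sum has exactly $r$ terms for every $i$.
Hence all the $R_i$ are congruent modulo $b$ as well.

If $2L<b$, then the $R_i$ are all equal, since they lie in $[-L,L]$.
Proposition~\ref{Regular} then gives $2L\ge\sqrt v$.
In any case, $2L\ge\min\{b,\sqrt v\}$.
To finish, recall that $b=(v-1)/g$ and that $2L<\delta^2(v-1)=(r_1-r_2)^2/(v-1)$.
\qed

\section{Epilogue: nearly equal replication numbers}

Consider once more a $\lambda$-design that is not of type 1.
If the minimum in Theorem~\ref{Second} equals $(v-1)/g$, we multiply that inequality by the one in Theorem~\ref{First}, and $g$ cancels.
If the minimum equals $\sqrt v$, we simply square the inequality of Theorem~\ref{Second}.
In both cases, we obtain
\begin{equation}\label{Final}
3(r_1-r_2)^4>(v-1)^3 .
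\end{equation}
Since $3\cdot(3/4)^4<1$, this proves the estimate announced in the introduction.

The same information can be expressed through the block sizes.
By \eqref{Tight}, the harmonic mean of $n_0,\dots,n_v$ is $\sigma(v+1)=(1-\delta^2)(v+1)/4$.
Together with \eqref{Final}, this gives
\begin{equation}\label{Sizes}
v+1-4\min_jn_j\ge\delta^2(v+1)>\sqrt{(v-1)/3}.
\end{equation}

\begin{rem}
{\rm
The range covered by \eqref{Final} is far from empty.
A type-1 design obtained from a symmetric design with block size $k$ has replication numbers $k$ and $v+1-k$.
The range thus contains the $\lambda$-designs derived from all large Hadamard and Menon designs.
On the other hand, \eqref{Final} is of no use when $r_1-r_2$ is proportional to $v$, and only condition (b) below applies there.
We do not know whether the exponent $3/4$ can be increased by similar arguments.
}
\end{rem}

We collect \eqref{Final}, Theorem~\ref{First} and \eqref{Sizes} in one statement.
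For part (b), observe that $c+c'=b$ and $c-c'=d$.

\begin{thm}
A $\lambda$-design on $v$ points with replication numbers $r_1>r_2$ is of type 1 as soon as one of the following conditions holds:
\begin{enumerate}[(a)]
\item $r_1-r_2\le\frac34(v-1)^{3/4}$;
\item $(r_1-1)/(r_2-1)=c/c'$, where $c$ and $c'$ are coprime positive integers with $c+c'\ge3(c-c')^2$;
\item $v+1\le4\min\{\lambda,k-\lambda\}+\sqrt{(v-1)/3}$, where $k$ is the smallest block size.
\end{enumerate}
\end{thm}

\section*{Appendix}

For the reader's convenience, we prove the two classical theorems stated in the introduction.
\vskip .1in

\noindent
{\sc Proof of Theorem~\ref{Frame}.}
Let $\chi_j$ be the indicator vector of $B_j$ for $0\le j\le v$.
Define $\sigma_0$ by $1/\sigma_0=\sum_j1/n_j$, and put $o:=\sigma_0\sum_j\chi_j/n_j$.
The intersection condition gives $\langle\chi_j,o\rangle=\lambda$ for $j\ge1$, and then $\|o\|^2=\lambda-\sigma_0$.
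It follows that, for $0\le j,l\le v$,
$$
\langle\chi_j-o,\chi_l-o\rangle+\sigma_0=
\begin{cases}n_j&\mbox{if }j=l,\\0&\mbox{if }j\ne l.\end{cases}
$$
The square matrix with rows $n_j^{-1/2}(\chi_j-o,\sqrt{\sigma_0})$ is therefore orthogonal.
Its $i$th column has squared norm $o_i(1-o_i)/\sigma_0$, which must equal one.
Hence $o_i\in\{p_0,1-p_0\}$, where $p_0\in(0,1/2]$ is defined by $p_0(1-p_0)=\sigma_0$.

Let $E_0:=\{i:o_i>1/2\}$.
Changing the signs of the columns indexed by $E_0$ turns $\chi_j-o$ into the indicator vector of $B_j\triangle E_0$ minus $p_0\one$.
For the moment, let $z_j$, $e_j$, $s_j$, $\delta$ and $\sigma$ be defined from $E_0$ and $p_0$.
Orthonormality of the rows, together with $e_j(i)^2=\delta e_j(i)+\sigma$, gives the formulas for $\langle e_j,e_l\rangle$ and $n_j$.
Orthonormality of the columns gives the first three identities of \eqref{Tight}.
The $n_j$ are not all equal, so $p_0<1/2$. Furthermore,
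$$
\sum_je_j=\sum_j\big(\delta s_j+\sigma(v+1)\big)\frac{e_j}{n_j}=\delta\one .
$$
Thus $\sum_jz_j=r_0\one$, where $r_0:=p_0(v-1)+1<(v+1)/2$.
The points outside $E_0$ lie in $r_0$ blocks, and those in $E_0$ lie in $v+1-r_0$ blocks.
This identifies $r_0=r$, $E_0=E$, and $p_0=p$.
\qed
\vskip .1in

\noindent
{\sc Proof of Theorem~\ref{Classical}.}
The equality $W_{ii}=\delta$ follows from \eqref{Moments}.
Since $\delta s_j=n_j-\sigma(v+1)$, we have $\delta W=\sum_je_je_j^\top-\sigma(v+1){\rm I}$.
For $i\ne i'$, using $p(v+1)=r-\delta$, we get
$$
\delta W_{ii'}=m_{ii'}-2pr+p^2(v+1)=m_{ii'}-pr-p\delta .
$$
The formula for $We_j$ follows from the inner products in Theorem~\ref{Frame} and from \eqref{Moments}.
This proves \eqref{Wfacts}.

The formula for $We_j$ implies that $W^2=\sum_js_j^2e_je_j^\top/n_j-\sigma{\rm J}$.
As $W\one=\sum_js_j^2e_j/n_j$, the diagonal entries of this matrix are
$$
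(W^2)_{ii}=\delta(W\one)_i+\sigma(v-1).
$$
Because $W_{ii}=\delta$, this says that $\sum_{i'\ne i}(W_{ii'}+p)(W_{ii'}+p-1)=0$, which is \eqref{Quadratic}.

Finally, assume that no integer lies strictly between $pr$ and $pr+\delta$.
All terms of \eqref{Quadratic} are then nonnegative, so they all vanish.
At most one of $pr$ and $pr+\delta$ is an integer, so either $W=(1-p){\rm I}-p{\rm J}$ or $W=(1-p){\rm J}-p{\rm I}$.
Accordingly, the formula for $We_j$ becomes
$$
(s_j-1+p)\,z_j=0\qquad\mbox{or}\qquad(s_j+p)(z_j-\one)=0 .
$$
The vectors $z_j$ are distinct. Hence all the $s_j$, and so all the $n_j$, are equal with at most one exception.
Since the blocks do not all have the same size, an exception does occur, at some index $l\ge1$, and $n_j=\lambda$ for all $j\ne l$.
The $v$ sets $B_l\triangle B_j$, for $j\in\{0,\dots,v\}\setminus\{l\}$, then have size $n_l+\lambda$ and meet pairwise in $n_l$ points.
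They form a symmetric design containing $B_l$, and complementation with respect to $B_l$ returns the given design.
\qed

\end{document}
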